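\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=25mm]{geometry}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\im}{Im}

\title{Nonuniqueness and well-posedness for infinite mass and higher order logarithmic Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

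\begin{document}
\maketitle

\begin{abstract}
We consider the Cauchy problem for $\ii\partial_tu+\Delta u-V(x)u+g(u)=0$ when $g(t)/t\to-\infty$ as $t\to0$. Our main result is that finite-energy solutions are not unique if $g(u)=-|u|^{r-2}u$ with $1<r<2$. This holds in every dimension, for every such $r$, and without any forcing. Superlinear terms and smooth bounded radial potentials may be added. The initial data are of class $C^2$, have compact support, and form a dense subset of the radial energy space. On the torus we obtain two solutions with the same datum which are continuous in $H^1$ and conserve mass and energy. The proof rests on two self-similar solutions with a common initial value, which we find by an averaging argument. In contrast, for $g(u)=u|\log|u||^{\alpha-1}\log|u|$ with $1<\alpha\le2$, we prove global well-posedness for every continuous potential that is bounded from below.
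\end{abstract}

\section{Introduction}

The Schr\"odinger equation
\begin{equation}\label{eq:NLS}
 \ii\partial_tu+\Delta u-V(x)u+g(u)=0,\qquad x\in\R^N,
\end{equation}
is said to have infinite mass if $g(t)/t\to-\infty$ as $t\to0$. The best known example is the logarithmic equation of Bia\l ynicki-Birula and Mycielski \cite{BBM}. Two stronger singularities have also been studied. One is the higher-order logarithm
\begin{equation}\label{eq:log}
 f(z)=z\,|\log|z||^{\alpha-1}\log|z|,\qquad\alpha>1.
\end{equation}
The other is the sublinear power $-|z|^{r-2}z$ with $1<r<2$.

Much is known about the stationary states. Mederski \cite{Med} treated the autonomous problem for general $g$. Ou, Zhang and Li \cite{OZL} found bound states for higher powers of the logarithm. Huang, Li, Luo and Zhang \cite{HLLZ} obtained infinitely many radial standing waves for both singularities, with n\-on\-constant potentials. To regard these waves as states of a physical model, one needs to know that \eqref{eq:NLS} determines the future from the present. This is the question we study.

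For the first power of the logarithm the answer is yes. Cazenave and Haraux \cite{CH} proved uniqueness by means of the inequality
\[
 \bigl|\im\bigl((a\log|a|-b\log|b|)(\bar a-\bar b)\bigr)\bigr|\le|a-b|^2.
\]
For later developments see \cite{CGall,HO} and the recent preprints \cite{Ard,Ben}. For sublinear powers, monotonicity gives uniqueness when the coefficient has a sufficiently large dissipative part \cite{CGallo,BD}. In the conservative case, compactness gives weak solutions, but to our knowledge their uniqueness has remained open. The usual counterexample for non-Lipschitz equations is not available. Indeed, mass is conserved, so no solution can start from zero. Even the ordinary differential equation $\ii u'=|u|^{r-2}u$ has unique solutions.

We show that uniqueness nevertheless fails for every sublinear power. We also show that it holds for \eqref{eq:log} when $\alpha\le2$.

\medskip
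\noindent\textbf{Notation.} Functions are complex valued. We identify $\C$ with $\R^2$, write $a\cdot b=\operatorname{Re}(a\bar b)$, and denote real differentials by $D$. The norms of $L^p$ and $H^1$ are $|\cdot|_p$ and $\norm{\cdot}$. We put $2^*=2N/(N-2)$ if $N\ge3$ and $2^*=\infty$ otherwise. For $N=1$, radial means even. Positive constants $c,C$ may differ at each occurrence.
\medskip

For the main result we assume
\begin{equation}\tag{V}\label{V}
 V\in C^\infty(\R^N,\R)\cap L^\infty(\R^N)\text{ is radial};
\end{equation}
\begin{equation}\tag{g1}\label{g1}
 g(z)=-|z|^{r-2}z+k(|z|)z,\qquad 1<r<2,\qquad k\in C^\infty((0,\infty),\R);
\end{equation}
\begin{equation}\tag{g2}\label{g2}
 k(s)\le C(1+s^{q_0-2}),\qquad s^j|k^{(j)}(s)|\le C_j(1+s^{q-2})\quad(s>0,\ j\ge0).
\end{equation}
Here $2<q_0\le q\le2^*$, $q_0<2^*$ and $q<\infty$. The case $V=0$, $k=0$ is included. Let $X=H^1(\R^N)\cap L^r(\R^N)$ and
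\begin{equation}\label{eq:energy}
 E(u)=\frac12\int_{\R^N}\bigl(|\nabla u|^2+V|u|^2\bigr)\dd x-\int_{\R^N}G(u)\dd x,
 \qquad G(z)=\int_0^{|z|}g(s)\dd s.
\end{equation}
A \emph{finite-energy solution} on $[0,T]$ is a function $u\in L^\infty(0,T;X)\cap C([0,T];L^2)$ which solves \eqref{eq:NLS} in the sense of distributions and satisfies
\[
 |u(t)|_2=|u(0)|_2,\qquad E(u(t))\le E(u(0))\qquad(0\le t\le T).
\]

\begin{theorem}\label{thm:main}
Let $N\ge1$ and assume \eqref{V}, \eqref{g1} and \eqref{g2}. There are numbers $0<b_1<b_2$, depending only on $r$, and a set $\mathcal A\subset C^2_{c,\rad}(\R^N)$, dense in $X_\rad$, with the following property. For every $u_0\in\mathcal A$ there are $T,\rho_0>0$ and two radial finite-energy solutions $u^1,u^2$ on $[0,T]$ such that $u^j(t)\to u_0$ in $X$ as $t\to0^+$ and
\[
 \lim_{t\to0^+}t^{-1/(2-r)}|u^j(t,x)|=b_j\qquad\text{for }|x|=\rho_0,\ j=1,2.
\]
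In particular, $u^1(t)\ne u^2(t)$ for all small $t>0$.
\end{theorem}

On the torus, even exact conservation of energy does not select a solution.

\begin{theorem}\label{thm:torus}
Let $N\ge1$ and $1<r<2$. There are $u_0\in C^2(\T^N)$ and $T>0$ such that
\[
 \ii\partial_tu+\Delta u=|u|^{r-2}u,\qquad u(0)=u_0,
\]
has two different solutions in $C([0,T];H^1(\T^N))$. Both conserve mass and energy, and both satisfy $|u(t,x)|\ge ct^{1/(2-r)}$.
\end{theorem}

Both theorems come from the following result in one dimension.

\begin{theorem}\label{thm:profiles}
Let $1<r<2$. There are $A,\Gamma>0$ and smooth even functions $\Phi_1,\Phi_2:\R\to\C\setminus\{0\}$ with $|\Phi_1(0)|<|\Phi_2(0)|$ such that, for $\mu=\frac2{2-r}-2\ii\Gamma$, both functions $t^{\mu/2}\Phi_j(x/\sqrt t)$ solve
\begin{equation}\label{eq:model}
 \ii\partial_tU+\partial_x^2U=|U|^{r-2}U\qquad(t>0,\ x\in\R)
\end{equation}
and tend to $A|x|^\mu$ locally uniformly as $t\to0^+$.
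\end{theorem}

The idea of localizing two self-similar solutions with the same datum is due to Jia and \v Sver\'ak \cite{JS}, who proposed it for the Navier--Stokes equations. See also \cite{ABC}, and \cite{HW} for the heat equation. For \eqref{eq:NLS} there are two obstacles.

The first is to find the profiles. For large $\Gamma$, the profile equation describes a slowly varying planar oscillator whose potential has a circle of minima. We compare the orbit that starts on this circle with orbits that start just inside or just outside it. A convexity property shows that the oscillation increases the amplitude at infinity in both cases. So the shooting map is not injective.

The second obstacle is the vacuum. A solution of finite energy is small for large $|x|$, and $g$ has no Lipschitz bound there. The self-similar core radiates into this region at once. We choose the datum to be stationary there, and we control the error by a relative energy in the sense of Dafermos \cite{Daf}. This works because $|z|^r$ is convex. The core has only finitely many unstable directions. We remove them by Brouwer's theorem, as C\^ote, Martel and Merle \cite{CMM} did for multi-solitons.

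\begin{remark}
For $N\ge3$, Theorem~\ref{thm:main} covers the model examples of \cite{HLLZ},
\[
 g(z)=-|z|^{r-2}z+a|z|^{q_0-2}z-|z|^{2^*-2}z,\qquad V(x)=c_0+\frac{c_1}{1+|x|^2}.
\]
Thus each radial standing wave obtained there for these equations is a limit in $X$ of data with more than one solution.
\end{remark}

\begin{remark}
Let $u^1,u^2$ be the solutions in Theorem~\ref{thm:torus}. For $\tau>0$, the function $u^j(\tau+\cdot)$ is the only $C_tH^1$ solution with datum $u^j(\tau)$. This follows from Gronwall's lemma in $L^2$, since $||a|^{r-2}a-|b|^{r-2}b|\le C|a|^{r-2}|a-b|$. Both data tend to $u_0$ as $\tau\to0$. Hence no selection of such solutions is continuous at $u_0$.
\end{remark}

We now turn to the higher-order logarithm. Here no symmetry is needed. For $g=f$ and $V$ bounded from below, \eqref{eq:energy} defines a map $E:H^1(\R^N)\to(-\infty,+\infty]$.

\begin{theorem}\label{thm:log}
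Let $N\ge1$, let $g=f$ with $1<\alpha\le2$, and let $V\in C(\R^N,\R)$ be bounded from below. For every $u_0\in H^1(\R^N)$ with $E(u_0)<\infty$, equation \eqref{eq:NLS} has exactly one solution $u\in L^\infty_{\mathrm{loc}}(\R;H^1)\cap C(\R;L^2_{\mathrm{loc}})$ with $u(0)=u_0$. It belongs to $C(\R;H^1)$ and conserves mass and energy. If $u_{0,n}\to u_0$ in $H^1$ and $E(u_{0,n})\to E(u_0)$, then the solutions converge in $C([-T,T];H^1)$ for every $T$.
\end{theorem}

The proof combines the Cazenave--Haraux inequality with a spatial cut-off, as in \cite{HO}, and with an argument of Yudovich type \cite{Yud}.

\begin{remark}
Two questions are left open. We do not know whether uniqueness holds for \eqref{eq:log} with $\alpha>2$. And on $\R^N$ we prove only the energy inequality for the solutions in Theorem~\ref{thm:main}.
\end{remark}

Section~\ref{sec:profiles} contains the proof of Theorem~\ref{thm:profiles}. In Section~\ref{sec:local} we localize the profiles and obtain Theorems~\ref{thm:main} and~\ref{thm:torus}. Theorem~\ref{thm:log} is proved in Section~\ref{sec:log}.

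\section{Proof of Theorem \ref{thm:profiles}}\label{sec:profiles}

In this section and the next we write
\[
 h(z)=|z|^{r-2}z,\qquad\beta=\frac2{2-r}>2,\qquad\sigma=\frac\beta2+\frac14,\qquad m=4\sigma=2\beta+1.
\]
Let $\Gamma>0$ and $\mu=\beta-2\ii\Gamma$. Since $\beta(r-2)=-2$, the function $t^{\mu/2}\Phi(x/\sqrt t)$ solves \eqref{eq:model} if and only if
\begin{equation}\label{eq:Phi}
 \mathcal L\Phi:=\Phi''-\frac{\ii y}2\Phi'+\frac{\ii\mu}2\Phi=h(\Phi).
\end{equation}
We substitute
\begin{equation}\label{eq:subst}
 \Phi(y)=\Gamma^{-\beta/2}\ee^{\ii y^2/8}p(\xi),\qquad y=4\sqrt\Gamma\,\xi,\qquad\eps=\frac1{4\Gamma},\qquad\omega=\sqrt{1+\xi^2}.
\end{equation}
Then even profiles are given by the solutions of
\begin{equation}\label{eq:p}
 \eps^2p''+(\omega^2+\ii m\eps)p=h(p),\qquad p(0)=a,\quad p'(0)=0.
\end{equation}
We take $0<\eps\le1$, $\frac12\le a\le\frac32$ and $\xi\ge0$. Define
\[
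 \begin{gathered}
 n=|p|^2,\qquad J=-\eps\im(\bar pp'),\\
 K=\eps^2|p'|^2+\omega^2n-\frac2rn^{r/2},\qquad\Theta=K+2\omega J.
 \end{gathered}
\]
Let $c_r=1+2/r$. From \eqref{eq:p} and $\omega\omega'=\xi$ we get
\begin{gather}
 J'=mn,\qquad K'=2mJ+2\xi n,\qquad\Theta'=2(m+\omega')(J+\omega n),\label{eq:slow}\\
 \tfrac12\eps^2n''=K-2\omega^2n+c_rn^{r/2}.\label{eq:virial}
\end{gather}

\begin{lemma}\label{lem:ell}
The solution of \eqref{eq:p} is global and has no zeros. The functions $n,J,K$ are bounded on bounded intervals, uniformly in $\eps$ and $a$. There is $\ell_\eps(a)\in[c,C]$, continuous in $a$, such that
\begin{equation}\label{eq:ell}
 \Theta(\xi)=\ell_\eps(a)\,\omega(\xi+\omega)^m\bigl(1+O(\xi^{-r})\bigr)\qquad(\xi\to\infty),
\end{equation}
uniformly in $\eps$ and $a$.
\end{lemma}

\begin{proof}
Since $r<2$,
\begin{equation}\label{eq:Kcontrols}
 2\omega|J|\le\eps^2|p'|^2+\omega^2n\le2K+C.
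\end{equation}
So \eqref{eq:slow} and Gronwall's lemma give the uniform bounds as long as $p\ne0$. For $\xi>0$, $J$ is positive and increasing, and $J\le\eps|p'||p|$. Hence $p$ cannot approach zero at a finite $\xi$, and the solution is global.

We have $a^{2-r}\le(3/2)^{2-r}<\ee^{1-r/2}\le2/r$. So $K(0)\le-c$. By the uniform bounds, $K\le-c/2$ on a fixed interval $[0,\xi_1]$. There $n$ has a uniform positive lower bound, and hence so does $J(\xi_1)$. Since $K'\ge2mJ$, we get $\Theta\ge K\ge1$ for $\xi\ge\xi_0$, with $\xi_0$ independent of $\eps$ and $a$. For such $\xi$, \eqref{eq:Kcontrols} gives
\begin{equation}\label{eq:nTheta}
 n\le C\xi^{-2}\Theta,\qquad n^{r/2}\le C\xi^{-r}\Theta,\qquad\eps^2|n'|\le C\xi^{-1}\Theta.
\end{equation}
Let $\lambda=(m+\omega')/\omega$. This is the logarithmic derivative of $\omega(\xi+\omega)^m$. Put $Z=\Theta+\frac12\eps^2\lambda n'$. By \eqref{eq:slow} and \eqref{eq:virial},
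\[
 Z'=\lambda\Theta+c_r\lambda n^{r/2}+\tfrac12\eps^2\lambda'n'.
\]
As $\lambda=O(\xi^{-1})$ and $\lambda'=O(\xi^{-2})$, we obtain $Z=\Theta(1+O(\xi^{-2}))$ and $Z'/Z=\lambda+O(\xi^{-1-r})$. Integration gives \eqref{eq:ell}. The function $\ell_\eps$ is a uniform limit of continuous functions of $a$.
\end{proof}

The modulus of $p$ moves in the effective potential
\[
 W(s;J,\xi)=\frac{J^2}s+\omega^2s-\frac2rs^{r/2},\qquad s>0.
\]
More precisely, in polar coordinates \eqref{eq:p} gives
\begin{equation}\label{eq:polar}
 K=\eps^2\bigl((\sqrt n)'\bigr)^2+W(n;J,\xi),\qquad\eps^2(\sqrt n)''=\psi(n;J,\xi),
\end{equation}
where
\[
 \psi(s;J,\xi)=-\sqrt s\,W_s=J^2s^{-3/2}+s^{(r-1)/2}-\omega^2s^{1/2}.
\]
We have $W_{ss}\ge(1-r/2)s^{r/2-2}>0$. So $W$ has a unique minimum point $\nu=\nu(J,\xi)$, which is smooth in $(J,\xi)$ and satisfies
\begin{equation}\label{eq:nu}
 J^2\nu^{-2}+\nu^{r/2-1}=\omega^2.
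\end{equation}
In particular, $\nu(\xi,\xi)=1$ and $\nu\le C(1+|J|)$. We write $W_0(s)=W(s;0,0)$.

\begin{lemma}\label{lem:nu}
Let $J\ge\xi\ge0$. Then $\nu\ge1$, $J/\nu\ge\xi$ and $\partial_J\nu\ge\xi/\omega^2$. Moreover,
\begin{equation}\label{eq:well}
 W(s;J,\xi)-W(\nu;J,\xi)\ge W_0(s)-W_0(1)\qquad(0<s\le1).
\end{equation}
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:nu}, we get
\[
 \partial_J\nu=\frac{2J/\nu}{2J^2\nu^{-2}+(1-r/2)\nu^{r/2-1}}\ge\frac{J/\nu}{\omega^2}\qquad(J\ge0).
\]
So $\nu\ge\nu(\xi,\xi)=1$, and \eqref{eq:nu} gives $J/\nu\ge\xi$. For $s\le1$ we have $J^2/s^2\ge\xi^2$, and hence $W_s(s;J,\xi)\le W_0'(s)$. We integrate over $[s,1]$ and use $W(\nu)\le W(1)$.
\end{proof}

The following lemma is the source of nonuniqueness.

\begin{lemma}\label{lem:fold}
There are $\eps\in(0,1]$ and $\frac12\le a_1<1<a_2\le\frac32$ with $\ell_\eps(a_1)=\ell_\eps(a_2)$.
\end{lemma}

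\begin{proof}
\emph{Step 1: convexity.} We compute
\[
 \psi_{ss}=\frac{15}4J^2s^{-7/2}+\frac14s^{-3/2}\bigl(\omega^2-(r-1)(3-r)s^{r/2-1}\bigr).
\]
Since $(r-1)(3-r)<1$, there is $s_*\in(0,1)$ such that $\psi_{ss}>0$ for $s\ge s_*$ and all $J,\xi$. Fix $\delta\in(0,\frac12)$ with $W_0((1\pm\delta)^2)<W_0(s_*)$. As $\ell_\eps$ is continuous, it is enough to find $\eps$ with $\ell_\eps(1\pm\delta)>\ell_\eps(1)$.

\emph{Step 2: the limit $\eps\to0$.} Let $a\in\{1-\delta,1,1+\delta\}$. We now write $n_\eps,J_\eps,K_\eps$ for the functions defined above, and $\nu_\eps=\nu(J_\eps,\xi)$. By Lemma~\ref{lem:ell}, there is a sequence $\eps\to0$ along which, for all three values of $a$,
\[
 J_\eps\to J,\quad K_\eps\to K\quad\text{locally uniformly},\qquad\ell_\eps(a)\to\ell(a),
\]
and $n_\eps\rightharpoonup\bar n$, $(n_\eps-\nu_\eps)^2\rightharpoonup\Sigma$ weakly$^*$ in $L^\infty_{\mathrm{loc}}$. The limits satisfy \eqref{eq:slow} with $\bar n$ in place of $n$, and \eqref{eq:ell} with $\ell(a)$. Put $\nu=\nu(J,\xi)$ and
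\[
 I=K-W(\nu;J,\xi).
\]
By \eqref{eq:polar}, $I\ge0$. Since $W_s(\nu)=0$, we get from \eqref{eq:slow} that
\begin{equation}\label{eq:I}
 I'=2(\bar n-\nu)\Bigl(\xi-\frac{mJ}\nu\Bigr)\quad\text{a.e.},\qquad I(0)=W_0(a^2)-W_0(1).
\end{equation}
Let $J_*$ be the solution of $J_*'=m\nu(J_*,\xi)$, $J_*(0)=0$. It is global. Also $J_*\ge\xi$, because $m\nu(\xi,\xi)=m>1$.

\emph{Step 3: the mean of $n$ is at least $\nu$.} Let $[0,\xi_*)$ be the largest interval on which
\begin{equation}\label{eq:boot1}
 \nu>s_*\quad\text{and}\quad W(s_*;J,\xi)>K.
\end{equation}
These inequalities hold at $\xi=0$, so $\xi_*>0$. On a compact subinterval they also hold for $J_\eps,K_\eps$ when $\eps$ is small. The function $W$ decreases on $(0,\nu_\eps)$, and $W(n_\eps)\le K_\eps$. Hence $n_\eps>s_*$ there. By Step~1 and Taylor's formula at $\nu_\eps$,
\[
 \eps^2(\sqrt{n_\eps})''\ge-\sqrt{\nu_\eps}\,W_{ss}(\nu_\eps;J_\eps,\xi)(n_\eps-\nu_\eps)+c(n_\eps-\nu_\eps)^2.
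\]
The left side tends to zero in the sense of distributions. Therefore
\begin{equation}\label{eq:Jensen}
 \bar n-\nu\ge c\Sigma\ge0
\end{equation}
a.e. on this subinterval. So $J'\ge m\nu(J,\xi)$, and hence $J\ge J_*\ge\xi$ on $[0,\xi_*)$. Lemma~\ref{lem:nu} and \eqref{eq:I} now give $\nu\ge1$ and $I'\le0$. By \eqref{eq:well},
\[
 W(s_*;J,\xi)-K\ge W_0(s_*)-W_0(1)-I(0)=W_0(s_*)-W_0(a^2)>0.
\]
Thus \eqref{eq:boot1} cannot fail at a finite $\xi_*$, and $\xi_*=\infty$.

\emph{Step 4: comparison at infinity.} If $a=1$, then $I(0)=0$, so $I\equiv0$. By \eqref{eq:polar} and the strict convexity of $W$, $n_\eps\to\nu$ locally uniformly. Thus $J=J_*$ and $\bar n=\nu(J_*,\xi)$. Denote the function $\Theta$ in this case by $\Theta_*$.

Now let $a=1\pm\delta$, and suppose that $J\equiv J_*$. Then $\bar n=\nu$. So $\Sigma=0$ by \eqref{eq:Jensen}, and $n_\eps\to\nu$ in $L^2_{\mathrm{loc}}$. Passing to the limit in \eqref{eq:virial} and using \eqref{eq:nu}, we find
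\[
 K=2\omega^2\nu-c_r\nu^{r/2}=W(\nu;J,\xi).
\]
This contradicts $I(0)>0$. Hence $J>J_*$ at some point. By Lemma~\ref{lem:nu},
\[
 (J-J_*)'\ge m\bigl(\nu(J,\xi)-\nu(J_*,\xi)\bigr)\ge\frac{m\xi}{\omega^2}(J-J_*).
\]
So $\omega^{-m}(J-J_*)$ is nondecreasing, and $J-J_*\ge c\xi^m$ for large $\xi$. Since $\bar n\ge\nu(J_*,\xi)$, \eqref{eq:slow} gives $(\Theta-\Theta_*)'\ge c\xi^m$ for large $\xi$. By \eqref{eq:ell}, $\ell(1\pm\delta)>\ell(1)$. The same inequalities then hold for a small $\eps$ in our sequence.
\end{proof}

From now on $\eps$, and hence $\Gamma$ and $\mu$, are fixed by Lemma~\ref{lem:fold}. We need the behaviour of the profiles at infinity. Fix an integer $M\ge\beta/2$. Given $A\ne0$, there is a unique polynomial in $t$ of degree at most $M$ which equals $Ax^\mu$ at $t=0$ and solves \eqref{eq:model} up to $O(t^M)$ for $x>0$. Its coefficients are found recursively. By the scaling $U\mapsto\lambda^{-\mu}U(\lambda^2t,\lambda x)$, it has the form $t^{\mu/2}P_A(x/\sqrt t)$, where
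\[
 P_A(y)=Ay^\mu+\sum_{j=1}^Mc_jy^{\mu-2j},\qquad\mathcal LP_A-h(P_A)=O(y^{\beta-2-2M})=O(y^{-2})
\]
as $y\to\infty$.

\begin{lemma}\label{lem:asym}
Let $\Phi$ be given by \eqref{eq:subst} and \eqref{eq:p}. There is $A\in\C$ with $|A|^2=c\,\ell_\eps(a)$, where $c>0$ does not depend on $a$, such that
\begin{equation}\label{eq:asym}
 |(\Phi-P_A)^{(l)}(y)|\le Cy^{l-2}\qquad(y\ge1,\ l=0,1,2).
\end{equation}
\end{lemma}

\begin{proof}
In the variable $\ii y^2/4$, the equation $\mathcal L\varphi=0$ is Kummer's equation. By \cite[Chapter 7]{Olver}, it has solutions with
\[
 \varphi_1\sim y^\mu,\quad\varphi_1'=O(y^{\beta-1}),\qquad
 \varphi_2\sim\ee^{\ii y^2/4}y^{-\mu-1},\quad\varphi_2'=O(y^{-\beta}).
\]
Their Wronskian has constant nonzero modulus. Suppose that $\mathcal L\Psi=O(y^{\tau-2})$ with $0\le\tau\le\beta$. Variation of constants gives $(\Psi,\Psi')=\sum_{j=1,2}\alpha_j(\varphi_j,\varphi_j')$ with $\alpha_1'=O(y^{\tau-3-\beta})$ and $\alpha_2'=O(y^{\tau-2+\beta})$. Hence
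\begin{equation}\label{eq:voc}
 \Psi=\alpha_1(\infty)\varphi_1+O(y^{\tau-2}),\qquad\Psi'=\alpha_1(\infty)\varphi_1'+O(y^{\tau-1}).
\end{equation}

By \eqref{eq:ell} and \eqref{eq:nTheta}, $\Phi=O(y^\beta)$. So $h(\Phi)=O(y^{\beta-2})$, and \eqref{eq:voc} gives $\Phi=Ay^\mu+o(y^\beta)$ and $\Phi'=O(y^{\beta-1})$. By \eqref{eq:subst}, $\eps p'=-\ii\xi p+O(\xi^{\beta-1})$. Therefore
\[
 \Theta=|\eps p'-\ii\omega p|^2-\frac2rn^{r/2}=4\xi^2n+o(\xi^{m+1}).
\]
With \eqref{eq:ell}, this gives $|A|^2=c\,\ell_\eps(a)>0$.

Now let $\Psi=\Phi-P_A$. Then $\Psi=o(y^\beta)$ and $|\mathcal L\Psi|\le Cy^{-2}(1+|\Psi|)$ for large $y$. If $\Psi=O(y^\tau)$ with $0\le\tau\le\beta$, then \eqref{eq:voc} holds with $\alpha_1(\infty)=0$. After finitely many steps we may take $\tau=0$. This proves \eqref{eq:asym} for $l=0,1$. The equation gives the case $l=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:profiles}]
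Take the profiles with $a=a_1$ and $a=a_2$. By Lemmas~\ref{lem:fold} and~\ref{lem:asym}, their constants $A$ have the same modulus. After multiplying each profile by a constant of modulus one, we may assume that both have the same $A>0$. Then $|\Phi_j(0)|=\Gamma^{-\beta/2}a_j$. The convergence to $A|x|^\mu$ follows from \eqref{eq:asym}.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:torus}}\label{sec:local}

In this section \eqref{V}, \eqref{g1} and \eqref{g2} are in force, and $A,\mu$ are as in Theorem~\ref{thm:profiles}. Let $\mathcal A$ be the set of all $u_0\in C^2_{c,\rad}(\R^N)$ for which there are $0<\rho_0<\rho_1$ such that
\begin{itemize}
\item[(a)] $u_0(x)=A\bigl||x|-\rho_0\bigr|^\mu$ near the sphere $|x|=\rho_0$;
\item[(b)] $u_0$ is smooth and nonzero near every other point of $\{|x|\le\rho_1\}$;
\item[(c)] $\Delta u_0-Vu_0+g(u_0)=0$ for $|x|>\rho_1$.
\end{itemize}

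\begin{lemma}\label{lem:dense}
The set $\mathcal A$ is dense in $X_\rad$.
\end{lemma}

\begin{proof}
Let $\varphi\in C^\infty_{c,\rad}(\R^N)$ be supported in $\{|x|<R\}$. Its range is a curve, and so it is a null set in $\C$. Choose a small $z_0\ne0$ such that $\varphi+z_0$ has no zeros. Put $\tau=|z_0|$ and $R'=R+4$.

If $\tau$ is small, then $\frac12s^{r-1}\le Vs-g(s)\le2s^{r-1}$ for $0\le s\le\tau$. Let $l^2=2\beta(\beta-1)\tau^{2-r}<1$ and
\[
 \overline Q(x)=\tau\Bigl(1-\frac{|x|-R'}l\Bigr)_+^\beta,\qquad|x|\ge R'.
\]
Then $\Delta\overline Q\le\frac12\overline Q^{\,r-1}$. By the method of sub- and supersolutions on $\{R'<|x|<R'+1\}$, there is a radial solution $Q$ of $\Delta Q-VQ+g(Q)=0$ with $0\le Q\le\overline Q$ and $Q=\tau$ on $|x|=R'$. It vanishes near the outer boundary, and we extend it by zero. The radial equation shows that $Q$ is $C^2$, is smooth where it is positive, and satisfies $|\nabla Q|\le C\tau^{r-1}$.

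Let $\rho_0=R+2$ and $A\delta^\beta=\tau$. Define a continuous radial function $\zeta$ as follows. It equals $z_0$ for $|x|\le R$, $A||x|-\rho_0|^\mu$ for $||x|-\rho_0|\le\delta$, and $Q$ for $|x|\ge R'$. In the two remaining annuli it has modulus $\tau$, and its argument is affine in $|x|$ and changes by at most $\pi$. Then $\norm\zeta_X\to0$ as $\tau\to0$. We smooth $\zeta$ near the four junctions, where it does not vanish. This can be done with an arbitrarily small change in $X\cap L^\infty$. After this, $\varphi+\zeta\in\mathcal A$, with $\rho_1$ slightly larger than $R'$.
\end{proof}

Fix $u_0\in\mathcal A$ and $\Phi\in\{\Phi_1,\Phi_2\}$. We use the variables
\[
 s=|x|-\rho_0,\qquad y=s/\sqrt t,\qquad d=(t+s^2)^{1/2},
\]
and we put $U(t,s)=t^{\mu/2}\Phi(y)$. Since $\Phi$ has no zeros, \eqref{eq:asym} and \eqref{eq:model} give
\begin{equation}\label{eq:Ubounds}
 |U|\ge cd^\beta,\qquad|\partial_s^lU|\le Cd^{\beta-l}\quad(l=0,1,2),\qquad|\partial_tU|\le Cd^{\beta-2}.
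\end{equation}
Fix $\delta>0$ with $2\delta<\min\{\rho_0,\rho_1-\rho_0\}$ such that (a) holds for $|s|\le2\delta$. Fix $\chi\in C_c^\infty((-2,2),[0,1])$ with $\chi=1$ on $[-1,1]$. Finally, let
\[
 \cN(v)=\ii\partial_tv+\Delta v-Vv+g(v),\qquad\theta=\frac1{2(\beta+3)},\qquad Y=t^{-\theta}.
\]
Thus $\sqrt t=Y^{-\beta-3}$. We first join $U$ to the datum $u_0$.

\begin{lemma}\label{lem:approx}
For small $T>0$ there is a radial function $\cU$ on $(0,T]\times\R^N$, smooth near $\{|x|\le\rho_1\}$, with the following properties. It equals $U$ for $|y|\le Y$ and $u_0$ for $|x|\ge\rho_1$. It tends to $u_0$ in $C^1$ as $t\to0$. Moreover,
\begin{equation}\label{eq:calU}
 cd^\beta\le|\cU|\le Cd^\beta,\qquad|\partial_t\cU|\le Cd^{\beta-2}\qquad(|x|\le\rho_1).
\end{equation}
The residual $\cR=\cN(\cU)$ vanishes for $|x|\ge\rho_1$ and satisfies
\begin{equation}\label{eq:residual}
 |\cR|_2+\sqrt t\,|\nabla\cR|_2\le Ct^{\sigma-1+\theta/2}.
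\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the outer expansion.} Near the points in (b), define $v=u_0+\sum_{j=1}^Mt^jv_j(x)$ by the condition $\cN(v)=O(t^M)$. By (c), the $v_j$ vanish for $|x|\ge\rho_1$, and we extend them by zero.

To estimate $v$ near $s=0$, let $0<\lambda\le\delta$ and put $s=\lambda\tilde s$, $t=\lambda^2\tilde t$, $v=\lambda^\mu\tilde v$. Then
\[
 \lambda^{2-\mu}\cN(v)=\ii\partial_{\tilde t}\tilde v+\partial_{\tilde s}^2\tilde v-h(\tilde v)
 +\frac{(N-1)\lambda}{\rho_0+\lambda\tilde s}\partial_{\tilde s}\tilde v+\lambda^2\bigl(k(\lambda^\beta|\tilde v|)-V\bigr)\tilde v.
\]
On $\frac12\le|\tilde s|\le2$, the datum $A|\tilde s|^\mu$ is smooth, nonzero and independent of $\lambda$. By \eqref{g2}, the coefficients in the last two terms are $O(\lambda)$ with all their derivatives, for $\tilde v$ in compact subsets of $\C\setminus\{0\}$. So the coefficients of $\tilde v$ differ from those for \eqref{eq:model} by $O(\lambda)$ in every $C^l$. We take $\lambda=|s|$. For $|s|\le\delta$, $t\le cs^2$ and $l\le2$, this gives
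\begin{equation}\label{eq:outer}
 \begin{gathered}
 |\partial_s^lv_j|\le C|s|^{\beta-2j-l},\qquad|\partial_s^l\cN(v)|\le Ct^M|s|^{\beta-2-2M-l},\\
 \bigl|\partial_s^l\bigl(v-t^{\mu/2}P_A(|y|)\bigr)\bigr|\le C|s|^{\beta+1-l}.
 \end{gathered}
\end{equation}
By (b), the first line also holds for $|s|\ge\delta$ when $t$ is small.

\emph{Step 2: matching.} Let $\chi_*=\chi(y/Y)$, $v_*=U-v$ and $\cU=\chi_*U+(1-\chi_*)v$. By \eqref{eq:asym}, \eqref{eq:outer} and $\sqrt t=Y^{-\beta-3}$,
\begin{equation}\label{eq:mismatch}
 |\partial_y^lv_*|\le Ct^{\beta/2}Y^{l-2}\qquad(Y\le|y|\le2Y,\ l\le2).
\end{equation}
Now \eqref{eq:calU} and the convergence to $u_0$ follow from \eqref{eq:Ubounds}, \eqref{eq:outer} and \eqref{eq:mismatch}. The residual is
\begin{align*}
 \cR={}&\chi_*\cN(U)+(1-\chi_*)\cN(v)\\
 &+\bigl\{(\ii\partial_t\chi_*+\Delta\chi_*)v_*+2\partial_s\chi_*\,\partial_sv_*\bigr\}\\
 &+\bigl\{g(v+\chi_*v_*)-g(v)-\chi_*\bigl(g(v+v_*)-g(v)\bigr)\bigr\}.
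\end{align*}
Write $[F]=t^{1-\beta/2}(|F|+|\partial_yF|)$. Since $\cN(U)=\frac{N-1}{|x|}\partial_sU+(k(|U|)-V)U$, the first term satisfies $[\,\cdot\,]\le C\sqrt t\,Y^{\beta-1}=CY^{-4}$, and it vanishes for $|y|\ge2Y$. The second term vanishes for $|y|\le Y$. It satisfies $[\,\cdot\,]\le C|y|^{-2}$, because $2M\ge\beta$.

The two terms in braces are supported in $Y\le|y|\le2Y$. There $\chi_*$ and $t\partial_t\chi_*$ are bounded, and each $y$-derivative of them gains a factor $Y^{-1}$. Also $|Dg|\le Cs^{-2}$ and $|D^2g|\le C|s|^{-2-\beta}$ on the segment from $v$ to $U$. So \eqref{eq:mismatch} gives $[\,\cdot\,]\le CY^{-1}$ for both terms. Altogether $\int[\cR]^2\dd y\le CY^{-1}$. Since $\mathrm ds=\sqrt t\dd y$, this is \eqref{eq:residual}.
\end{proof}

Next we study the linearization of \eqref{eq:model} at $U$,
\begin{equation}\label{eq:lin}
 \ii\partial_t\phi+\partial_s^2\phi-Dh(U)\phi=F,\qquad s\in\R.
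\end{equation}
We put $\tau=\log t$ and $\phi(t,s)=t^{-1/4-\ii\Gamma}\widetilde\phi(\tau,y)$. Then $|\widetilde\phi|_2=|\phi|_2$, and \eqref{eq:lin} becomes
\begin{equation}\label{eq:sim}
 \partial_\tau\widetilde\phi=\Bigl(\ii\partial_y^2+\frac y2\partial_y+\frac14+\ii\Gamma\Bigr)\widetilde\phi-\ii Dh(\Phi)\widetilde\phi+\widetilde F,
 \qquad|\widetilde F|_2=t|F|_2.
\end{equation}
The operator in parentheses generates a unitary group $S_0(\tau)$ on $L^2(\R)$. It is the free Schr\"odinger flow followed by a dilation and a phase rotation. The real-linear operator $\mathcal B=-\ii Dh(\Phi)$ is bounded. So the homogeneous equation defines a group $S(\tau)$ on the real Hilbert space $L^2(\R)$.

\begin{lemma}\label{lem:dichotomy}
There are $\kappa\in(\sigma,\sigma+\theta/4)$ and a bounded projection $\Pi$ of finite rank, commuting with $S(\tau)$, such that
\[
 \norm{S(\tau)(1-\Pi)}_{L^2\to L^2}\le C\ee^{\kappa\tau}\qquad(\tau\ge0).
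\]
On the range of $\Pi$ we have $S(\tau)=\ee^{\tau(\kappa+\Lambda)}$, and there is an inner product $(\cdot,\cdot)_*$ with $(\Lambda b,b)_*\ge c|b|_*^2$.
\end{lemma}

\begin{proof}
Let $\phi_n\rightharpoonup0$ in $L^2(\R)$. By the local smoothing estimate \cite{CS}, the functions $\ee^{\ii t\partial_s^2}\phi_n$ are bounded in $L^2_{\mathrm{loc}}(\R;H^{1/2}_{\mathrm{loc}})$. Their time derivatives are bounded in $L^\infty(\R;H^{-2})$. By the Aubin--Lions lemma, they tend to zero in $L^2_{\mathrm{loc}}(\R^2)$. Since $|Dh(\Phi)|\le C(1+y^2)^{-1}$, it follows that
\[
 (S(1)-S_0(1))\phi_n=\int_0^1S(1-\tau)\mathcal BS_0(\tau)\phi_n\dd\tau\longrightarrow0\quad\text{in }L^2.
\]
So $S(1)$ is a compact perturbation of an isometry. After complexification, its spectrum outside the closed unit disc consists of isolated eigenvalues of finite algebraic multiplicity. Choose $\kappa$ such that none of them has modulus $\ee^\kappa$. Let $\Pi$ be the Riesz projection for those of larger modulus. It is real, and it commutes with the group. The spectral radius formula gives the bound on $\ker\Pi$. The eigenvalues of $\Lambda$ have positive real parts, and this gives the inner product.
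\end{proof}

We now correct $\cU$ to an exact solution. Since $g$ is not Lipschitz, we start at a time $t_0\in(0,T)$ and regularize. Choose $\eta>0$ so small that $|\cU|\le1/(2\eta)$ everywhere and $|\cU|\ge2\eta$ for $t\ge t_0$, $|x|\le\rho_1$. All constants below are independent of $t_0$ and $\eta$. Let
\[
 h_\eta(z)=\max\{|z|,\eta\}^{r-2}z,\qquad k_\eta(z)=k\bigl(\min\{|z|,1/\eta\}\bigr)z,\qquad g_\eta=-h_\eta+k_\eta.
\]
These maps are globally Lipschitz. Let $H_\eta$ and $K_\eta$ be the functions on $\C$ which vanish at $0$ and have gradients $h_\eta$ and $k_\eta$. Put
\begin{align*}
 B(a,z)&=H_\eta(a+z)-H_\eta(a)-h_\eta(a)\cdot z,\\
 B_1(a,z)&=K_\eta(a+z)-K_\eta(a)-k_\eta(a)\cdot z.
\end{align*}
Let $|a|\le\sup|\cU|$ and $\varpi=(|a|+|z|+\eta)^{r-2}$. The symmetric matrix $Dh_\eta(z)$ lies between $r-1$ and $1$ times $\max\{|z|,\eta\}^{r-2}$. Since $r-2>-1$, integration along the segment from $a$ to $a+z$ gives
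\begin{equation}\label{eq:hest}
 |h_\eta(a+z)-h_\eta(a)|\le C\varpi|z|,\qquad c\varpi|z|^2\le B(a,z)\le C\varpi|z|^2.
\end{equation}
By \eqref{g2},
\begin{equation}\label{eq:kest}
 |k_\eta(a+z)-k_\eta(a)|\le C(|z|+|z|^{q-1}),\qquad|B_1(a,z)|\le C(|z|^2+|z|^q).
\end{equation}
If also $|a|\ge2\eta$, then
\begin{equation}\label{eq:second}
 \begin{aligned}
 |h_\eta(a+z)-h_\eta(a)-Dh(a)z|&\le C|a|^{r-3}|z|^2,\\
 |g_\eta(a+z)-g_\eta(a)-Dg(a)z|&\le C|a|^{r-3}|z|^2+C|z|^q.
 \end{aligned}
\end{equation}
For $|z|\le|a|/2$ this is Taylor's formula. Otherwise it follows from \eqref{eq:hest} and \eqref{eq:kest}.

The function $e_\eta=g_\eta(\cU)-g(\cU)$ vanishes for $t\ge t_0$, $|x|\le\rho_1$. So it does not depend on $t$. It is supported in the support of $u_0$, and $|e_\eta|\le\eta^{r-1}$. We consider
\begin{equation}\label{eq:reg}
 \ii\partial_tu+\Delta u-Vu+g_\eta(u)=e_\eta,\qquad t_0\le t\le T.
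\end{equation}
The nonlinearity is Lipschitz on $L^2$. So each radial $H^2$ datum has a unique solution in $C([t_0,T];H^2)\cap C^1([t_0,T];L^2)$, and this solution is radial; see \cite[Section 4.3]{CHbook}. On bounded sets of $H^2$ data, the solutions are bounded in $H^2$ and depend continuously on the datum in $L^2$. The error $w=u-\cU$ satisfies
\begin{equation}\label{eq:w}
 \ii\partial_tw=\Xi-\cR,\qquad\Xi:=-\Delta w+Vw-g_\eta(\cU+w)+g_\eta(\cU).
\end{equation}
We measure it in two ways. We put
\[
 \cM(t)=\norm w^2+\int_{\R^N}B(\cU,w)\dd x,\qquad\phi(t,s)=\chi(s/\delta)|x|^{(N-1)/2}w(t,x),
\]
and we regard $\phi(t,\cdot)$ as a function on $\R$. The next lemma shows that the error near the sphere controls the error everywhere.

\begin{lemma}\label{lem:energy}
There is $\delta_0>0$ with the following property. Suppose that $\cM(t_0)\le Lt_0^{2\kappa-1}$, and that $\norm w\le\delta_0$ and $|\phi|_2\le Lt^\kappa$ on $[t_0,t_1]$. Then, on $[t_0,t_1]$,
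\[
 \cM\le C_Lt^{2\kappa-1},\qquad|\phi|_\infty\le C_Lt^{\beta/2+\gamma},\qquad\text{where }\gamma=\kappa-\sigma>0.
\]
Moreover, $\phi$ solves \eqref{eq:lin} with $t|F|_2\le C_Lt^{\kappa+\gamma}$.
\end{lemma}

\begin{proof}
\emph{Step 1: the relative energy.} Let
\[
 \cE=\frac12\int_{\R^N}\bigl(|\nabla w|^2+(V+C_0)|w|^2\bigr)\dd x+\int_{\R^N}\bigl(B(\cU,w)-B_1(\cU,w)\bigr)\dd x.
\]
By \eqref{eq:kest} and the Sobolev inequality, $c\cM\le\cE\le C\cM$ if $C_0$ is large and $\delta_0$ is small. From \eqref{eq:w} and $\Xi\cdot\ii\Xi=0$ we get
\begin{align*}
 \cE'={}&\int_{\R^N}(\Xi+C_0w)\cdot\ii\cR\dd x+C_0\int_{\R^N}w\cdot\ii\bigl(g_\eta(\cU+w)-g_\eta(\cU)\bigr)\dd x\\
 &-\int_{|x|\le\rho_1}\bigl(g_\eta(\cU+w)-g_\eta(\cU)-Dg(\cU)w\bigr)\cdot\partial_t\cU\dd x.
\end{align*}
The region $|x|>\rho_1$ is absent from the last integral because $\cU$ is stationary there.

On the support of $\cR$ we have $\varpi\le|\cU|^{r-2}\le C/t$. So \eqref{eq:hest}, \eqref{eq:kest} and \eqref{eq:residual} bound the first integral by
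\[
 C\cM^{1/2}\bigl(\norm\cR+t^{-1/2}|\cR|_2\bigr)\le C\cM^{1/2}t^{\kappa-3/2}\le t^{-1}\cE+Ct^{2\kappa-2}.
\]
The second term is at most $C\cM$. By \eqref{eq:calU} and \eqref{eq:second}, the third is at most
\[
 C\int_{|x|\le\rho_1}\bigl(d^{-4}|w|^2+|w|^q\bigr)\dd x\le Ct^{-2}|\phi|_2^2+C\cM.
\]
Hence $\cE'\le(t^{-1}+C)\cE+C_Lt^{2\kappa-2}$. Since $\kappa>\sigma>1$, Gronwall's lemma applied to $\cE/t$ gives $\cM\le C_Lt^{2\kappa-1}$. Consequently,
\[
 |\phi|_\infty^2\le|\phi|_2|\partial_s\phi|_2\le C_Lt^{2\kappa-1/2}=C_Lt^{\beta+2\gamma}.
\]

\emph{Step 2: the equation for $\phi$.} The radial function $w$ is bounded on $|s|\le2\delta$ by $C\norm w$. So \eqref{eq:w} gives \eqref{eq:lin}, where $F$ is supported in $|s|\le2\delta$ and
\[
 |F|\le C\chi(s/\delta)\bigl|h_\eta(\cU+w)-h_\eta(\cU)-Dh(U)w\bigr|+C\bigl(|w|+|\nabla w|+|\cR|\bigr).
\]
For $|y|\le Y$ we have $\cU=U$. By \eqref{eq:second}, the first term is then at most $Ct^{-1-\beta/2}|\phi|^2\le C_Lt^{\gamma-1}|\phi|$. For $|y|\ge Y$ it is at most $Cd^{-2}|\phi|\le Ct^{2\theta-1}|\phi|$, by \eqref{eq:hest}. Therefore
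\[
 t|F|_2\le C_L\bigl(t^{\kappa+\gamma}+t^{\kappa+2\theta}+t^{\kappa+1/2}+t^{\sigma+\theta/2}\bigr).
\]
As $\gamma<\theta/4$, the right side is at most $C_Lt^{\kappa+\gamma}$.
\end{proof}

\begin{lemma}\label{lem:shoot}
There is $T>0$ such that, for all $t_0\in(0,T)$ and all $\eta$ as above, \eqref{eq:reg} has a radial solution with
\begin{equation}\label{eq:trapped}
 \cM(t)\le Ct^{2\kappa-1},\qquad|\phi(t)|_\infty\le Ct^{\beta/2+\gamma}\qquad(t_0\le t\le T),
\end{equation}
and with $w(t_0)$ supported in $|s|\le\delta$.
\end{lemma}

\begin{proof}
By density, there is a finite-dimensional real subspace $\mathcal Z\subset C_c^\infty(\R)$ which $\Pi$ maps isomorphically onto the range of $\Pi$. For $\zeta\in\mathcal Z$ with $|\Pi\zeta|_*\le1$, we solve \eqref{eq:reg} with
\[
 w(t_0,x)=|x|^{-(N-1)/2}t_0^{\kappa-1/4-\ii\Gamma}\zeta\bigl(s/\sqrt{t_0}\bigr).
\]
If $T$ is small, this function is supported in $|s|\le\delta$. So $\widetilde\phi(\log t_0)=t_0^\kappa\zeta$. By \eqref{eq:hest} and Lemma~\ref{lem:dichotomy}, we can fix $L$ such that $\cM(t_0)\le Lt_0^{2\kappa-1}$ and
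\[
 \ee^{-\kappa\tau}|S(\tau)(1-\Pi)\zeta|_2+|b|_2\le L/2
\]
for all these $\zeta$, all $\tau\ge0$, and all $b$ in the range of $\Pi$ with $|b|_*\le1$.

Let $b(t)=t^{-\kappa}\Pi\widetilde\phi(\log t)$, and suppose that $|b|_*\le1$ on $[t_0,t_1]$. As long as $\norm w\le\delta_0$ and $|\phi|_2\le Lt^\kappa$, Lemma~\ref{lem:energy} and Duhamel's formula for $(1-\Pi)\widetilde\phi$ give
\[
 \norm w\le C_Lt^{\kappa-1/2},\qquad|\phi|_2\le\bigl(L/2+C_Lt^\gamma\bigr)t^\kappa.
\]
For small $T$ these bounds are strictly better than the assumed ones. By continuity, Lemma~\ref{lem:energy} applies on all of $[t_0,t_1]$. Projecting \eqref{eq:sim}, we see that $b$ is $C^1$ and $tb'=\Lambda b+O(t^\gamma)$ there. After decreasing $T$, we conclude that
\begin{equation}\label{eq:exit}
 \frac{\mathrm d}{\mathrm dt}|b|_*^2>0\quad\text{at the first time when }|b|_*=1.
\end{equation}

Suppose that for every $\zeta$ there is such a first time $t_\zeta\in[t_0,T)$. By \eqref{eq:exit}, $t_\zeta$ is continuous in $\zeta$. Also $b(t_0)=\Pi\zeta$. So $\Pi\zeta\mapsto b(t_\zeta)$ is a retraction of a closed ball onto its boundary. This contradicts Brouwer's theorem. Hence $|b|_*\le1$ on $[t_0,T]$ for some $\zeta$. (If $\Pi=0$, take $\zeta=0$.) For this $\zeta$, Lemma~\ref{lem:energy} gives \eqref{eq:trapped}.
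\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $t_n\to0$ and admissible $\eta_n\to0$. Let $u_n=\cU+w_n$ be given by Lemma~\ref{lem:shoot} with $t_0=t_n$. These functions are bounded in $H^1$, and their time derivatives are bounded in $H^{-1}_{\mathrm{loc}}$. So a subsequence converges in $C([t,T];L^2_{\mathrm{loc}})$, for every $t>0$, to a radial function $u=\cU+w$. Also $u_n(t)\rightharpoonup u(t)$ in $H^1$ for every $t>0$. Since $|g_\eta(z)|\le C(1+|z|^{q-1})$, Vitali's theorem shows that $u$ solves \eqref{eq:NLS}. By \eqref{eq:hest}, \eqref{eq:trapped} and Fatou's lemma,
\[
 \norm{w(t)}^2+\int_{\{w\ne0\}}(|\cU|+|w|)^{r-2}|w|^2\dd x\le Ct^{2\kappa-1}.
\]
The function $\cU$ has a fixed compact support. So $u\in L^\infty(0,T;X)$, and $u(t)\to u_0$ in $X$ as $t\to0$. The equation gives $\partial_tu\in L^\infty(0,T;X^*)$. Hence $u\in C([0,T];L^2)$, and testing with $u$ shows that the mass is conserved.

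We prove the energy inequality. By \eqref{eq:reg}, $|u_n|_2$ changes at a rate of at most $|e_{\eta_n}|_2\to0$. So $|u_n(t)|_2\to|u_0|_2=|u(t)|_2$. Therefore $u_n(t)\to u(t)$ in $L^2$, and by interpolation in $L^{q_0}$. Equation \eqref{eq:reg} conserves
\[
 \int_{\R^N}\Bigl(\tfrac12|\nabla u|^2+\tfrac12V|u|^2+H_\eta(u)-K_\eta(u)+e_\eta\cdot u\Bigr)\dd x.
\]
At time $t_n$ this quantity tends to $E(u_0)$, since $u_n(t_n)\to u_0$ in $H^1\cap L^\infty$ with supports in a fixed ball. At time $t$ its lower limit is at least $E(u(t))$. Here we use Fatou's lemma for $H_\eta$ and for $C(|z|^2+|z|^{q_0})-K_\eta(z)$, which is nonnegative by \eqref{g2}. Thus $u$ is a finite-energy solution.

Radial functions that converge weakly in $H^1$ converge pointwise on $|x|=\rho_0$. So \eqref{eq:trapped} gives
\[
 |u(t,x)-t^{\mu/2}\Phi(0)|\le Ct^{\beta/2+\gamma}\qquad(|x|=\rho_0).
\]
We carry out the construction for $\Phi=\Phi_1$ and $\Phi=\Phi_2$, with the same $u_0$. This gives $u^1$ and $u^2$, with $b_j=|\Phi_j(0)|$. Lemma~\ref{lem:dense} completes the proof.
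\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
It suffices to treat $N=1$, since solutions may be extended as constants in the other variables. Let $s\in[-\pi,\pi]$ be the coordinate on $\T$. Take $u_0$ equal to $A|s|^\mu$ near $s=0$, and smooth and nonzero elsewhere. The proofs above apply with $V=0$ and $k=0$. The circle takes the place of $\{|x|\le\rho_1\}$, and there is no exterior region. We obtain two different solutions $u=\cU+w$ with $u(t)\to u_0$ in $H^1$.

By \eqref{eq:trapped}, $|w|\le Ct^{\beta/2+\gamma}$ for $|s|\le\delta$ and $|w|\le Ct^{\kappa-1/2}$ everywhere. So $|w|\le|\cU|/2$ for small $T$, and $ct^{\beta/2}\le|u|\le C$. Hence on each interval $[t_1,T]$ with $t_1>0$, $u$ solves an equation with a globally Lipschitz nonlinearity $h_\eta$. For such an equation, $L^2$ solutions are unique, and those with $H^1$ data are continuous in $H^1$ and conserve mass and energy \cite[Section 3.3]{Caz}. We finish by letting $t_1\to0$.
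\end{proof}

\section{Proof of Theorem \ref{thm:log}}\label{sec:log}

In this section $1<\alpha\le2$, and we fix $q\in(2,2+4/N)$.

\begin{lemma}\label{lem:CH}
For all $a,b\in\C$ and $R\ge\ee$,
\[
 \bigl|\im\bigl((f(a)-f(b))(\bar a-\bar b)\bigr)\bigr|\le C\Bigl(|a-b|^2\log R+R^{-2N}+R^{-1}(|a|^q+|b|^q)\Bigr).
\]
\end{lemma}

\begin{proof}
We may assume $0<|b|\le|a|$ and $\rho=|a-b|>0$. Since $|\im(a\bar b)|\le|b|\rho$ and $\alpha\le2$, the left side is
\[
 \alpha|\im(a\bar b)|\int_{|b|}^{|a|}\frac{|\log s|^{\alpha-1}}s\dd s
 \le\alpha\rho\int_{|b|}^{|a|}(1+|\log s|)\dd s.
\]
The interval has length at most $\rho$. So this is at most $\alpha\rho^2\bigl(2+\log_+|a|+\log_+(1/\rho)\bigr)$. We now use $\rho\le2|a|$ and
\[
 \rho^2\log_+(1/\rho)\le N\rho^2\log R+R^{-2N},\qquad(q-2)\log_+|a|\le\log R+R^{-1}|a|^{q-2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
\emph{Step 1: uniqueness.} A solution in the stated class has $\partial_tu\in L^\infty_{\mathrm{loc}}(\R;H^{-1}_{\mathrm{loc}})$. So we can test the equation with $\chi_Ru$, where $\chi_R=\chi(|x|/R)$. Letting $R\to\infty$, we see that the mass is conserved.

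Let $u,v$ be two solutions with the same datum, and put $m_R(t)=\int\chi_R|u-v|^2\dd x$. The potential cancels in the equation for $m_R$. The term with $\nabla\chi_R$ is $O(R^{-1})$. On a bounded time interval, Lemma~\ref{lem:CH} therefore gives
\[
 |m_R'|\le C_1(\log R)\,m_R+C_2R^{-1},
\]
where $C_1$ does not depend on the solutions. Hence $m_R(t)\le C_2|t|R^{C_1|t|-1}$. Letting $R\to\infty$, we get $u(t)=v(t)$ for $|t|<1/C_1$. Iteration gives $u=v$.

\emph{Step 2: existence.} Let $V_n=\min\{V,n\}$. Define $f_n$ by replacing $\log|z|$ in \eqref{eq:log} with its truncation to $[-n,n]$. Then $f_n$ is globally Lipschitz. The corresponding equation has a solution $u_n\in C(\R;H^1)$ with datum $u_0$, which conserves the mass and the truncated energy $E_n$ \cite[Section 3.3]{Caz}. Put
\[
 F^\pm(z)=\int_0^{|z|}\max\{\pm f(s),0\}\dd s,
\]
and define $F_n^\pm$ in the same way. Then $F_n^\pm$ increases to $F^\pm$, and $F^+(z)\le C|z|^q$. So $E_n(u_0)\to E(u_0)$. Since $q<2+4/N$, the Gagliardo--Nirenberg inequality bounds $u_n$ in $L^\infty(\R;H^1)$.

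A subsequence converges in $C([-T,T];L^2_{\mathrm{loc}})$, for every $T$, to a solution $u$. By conservation of mass, $u_n(t)\to u(t)$ in $L^2$, and hence in $L^q$. So the integrals of $F_n^+(u_n)$ and $\max\{-V,0\}|u_n|^2$ converge. The remaining terms of $E_n$ are nonnegative. By weak lower semicontinuity and Fatou's lemma, $E(u(t))\le E(u_0)$. We repeat the construction from time $t$ and use uniqueness. This gives the reverse inequality.

\emph{Step 3: continuity.} Let $u_n$ now be the solutions with data $u_{0,n}$, and let $t_n\to t$. They are bounded in $L^\infty(\R;H^1)$. By compactness and uniqueness, $u_n(t_n)\rightharpoonup u(t)$ in $H^1$. As in Step~2, the convergence is strong in $L^2\cap L^q$. Since the energies converge, so does the sum
\[
 \frac12|\nabla u_n(t_n)|_2^2+\frac12\int_{\R^N}\max\{V,0\}|u_n(t_n)|^2\dd x+\int_{\R^N}F^-(u_n(t_n))\dd x,
\]
and its limit is the same expression for $u(t)$. Each term is lower semicontinuous, so each term converges. Thus $u_n(t_n)\to u(t)$ in $H^1$. For $u_{0,n}=u_0$ this shows that $u\in C(\R;H^1)$. The general case then gives convergence in $C([-T,T];H^1)$.
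\end{proof}

\end{document}
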